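\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Abundance for foliations without moduli spaces]{Abundance for algebraically integrable foliations without moduli spaces}
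\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xu proved that the abundance conjecture in dimension $d$ implies $\kappa=\nu$ for every log canonical algebraically integrable foliation of rank at most $d$. We give a simpler proof, which also covers real boundaries. It does not use the b-semi-ampleness theorem, the moduli theory of stable pairs, or the minimal model program for foliations. Multiplying the leaves by a projective space reduces the problem to leaves of log general type, and we settle that case with weak positivity and cross-ratios of points on a leaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field is $\Cc$.

The purpose of this paper is to simplify the proof of a theorem of Liu and Xu, which connects the \emph{algebraicity} of a foliation with the \emph{abundance} of its canonical divisor.

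\medskip

\noindent\textbf{Abundance for foliations.} The Kodaira dimension $\kappa(\Ff)$ of a foliation can be smaller than its numerical dimension $\nu(\Ff)$. For Hilbert modular foliations on surfaces they are $-\infty$ and $1$ \cite{McQ08}. The general leaves in these examples are transcendental, and Ambro, Cascini, Shokurov, and Spicer asked whether equality holds when the leaves are algebraic \cite[Subsection 5.4]{ACSS21}. Liu and Xu reduced this question to the abundance conjecture for klt pairs.

\medskip

\noindent\textbf{Main Theorem.} We give a new proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{LX25}}]\label{thm: main}
Suppose that Conjecture \ref{conj: abundance} holds in dimension $d$. If $\Ff$ is a log canonical algebraically integrable foliation of rank at most $d$ on a normal projective variety, then $\kappa(\Ff)=\nu(\Ff)$.
\end{thm}

We prove it with an arbitrary real boundary in Theorem \ref{thm: log}, which is the abundance statement of \cite[Theorem 3.7]{LX25}. The hypothesis holds for $d\leq 3$ \cite{KMM94}. Proofs of it in all dimensions have been announced \cite{Ope26,HJL26}, and we make no use of them. We do not revisit the results of \cite{LX25} on minimal models and adjoint foliated structures.

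\medskip

\noindent\textbf{Earlier work.} The only previous proof of Theorem \ref{thm: main} that we know is the one in \cite{LX25}. We keep its first step, which is to take a relative good minimal model and apply the canonical bundle formula. The difficulty is then that the moduli part cannot be absorbed into the boundary, because Bertini's theorem fails for foliations. Building on \cite{FS25}, Liu and Xu absorb it locally over the base, complete each local family to a stable family, and compare these families along all divisorial valuations. Their argument needs
\begin{itemize}
\item the b-semi-ampleness theorem \cite{BFMT25};
\item the projective moduli space of stable pairs, a finite cover of it that carries a family, and bigness for stable families of maximal variation \cite{Kol23,KP17,PX17};
\item ACSS modifications and the foliated minimal model program \cite{ACSS21,CHLX23}.
\end{itemize}
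None of these is used here, and there is no local-to-global step. Like \cite{LX25}, we use toroidalization and the minimal model program for ordinary pairs. Our two other inputs are weak positivity and the theorem of Ambro and Fujino--Gongyo that the moduli part of an lc-trivial fibration is b-nef and abundant. The latter is an older and weaker statement than b-semi-ampleness. All four inputs predate the question.

Several ideas below are borrowed. Perturbing the moduli part to a semi-ample divisor goes back to Ambro \cite{Amb05}, and it also appears in recent work on the Iitaka conjecture (see \cite{FX26}). The statement of Proposition \ref{prop: general type} is not new; its essential content is due to Koll\'ar \cite{Kol87} and Kov\'acs--Patakfalvi \cite{KP17}. In our proof of it, the use of determinants and weak positivity on fiber powers is Viehweg's method (see \cite{Vie83,KP17}). Classical invariants of point configurations (see \cite{DO88}) take the place of the moduli space and of the ampleness lemma of \cite{Kol90,KP17}.

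\medskip

\noindent\textit{Sketch of the proof.} The canonical bundle formula and a small perturbation replace $K_\Ff$ by a divisor $K_\Gg+C+H$ on a variety $Y$. Here $(Y,\Gg,C)$ is lc with klt general leaves, $H$ is semi-ample, and the sum is big on the general leaf. Instead of choosing one member of a free linear system $\Pp\subset|qH|$, we use all members at once: we multiply each leaf by $\Pp$ and put the universal divisor of $Y\times\Pp$ into the boundary. Locally over $Y$ this divisor is a constant hyperplane, so log canonicity is preserved. This reduces the theorem to leaves of log general type.

In that case, let $X\to Z$ be the family of leaves. A general configuration of points on a pluricanonically embedded leaf contains a projective frame. The coordinates of the other points in this frame are cross-ratios, and enough of them determine the leaf. They are regular functions on a fiber power of $X\to Z$ away from a determinant divisor $\Pi$. If every rational function on $Z$ is a quotient of functions regular away from $\Pi$, weak positivity shows that the foliated log canonical divisor is big. Otherwise the leaves come from a base of smaller dimension, and induction applies.

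\medskip

\noindent\textit{Structure of the paper.} Section \ref{sec: prelim} states the results that we quote and constructs some lc foliations. Section \ref{sec: general type} treats leaves of log general type. Section \ref{sec: abundance} deduces Theorem \ref{thm: main}.

\section{Preliminaries}\label{sec: prelim}

Our terminology for pairs is that of \cite{KM98}. Varieties are normal and projective unless we say otherwise. A \emph{contraction} is a surjective morphism with connected fibers.

\subsection{Iitaka dimensions and valuations}

Let $D$ be an $\Rr$-Cartier $\Rr$-divisor on $X$. We put $\kappa_\iota(D):=\kappa(D')$ if $D\sim_\Rr D'\geq0$, and $\kappa_\iota(D):=-\infty$ if there is no such $D'$. For $\Qq$-divisors, $\kappa_\iota=\kappa$. If $D$ is pseudo-effective, $\nu(D)$ is the largest integer $j$ such that
$$\limsup_{m\to\infty}\,m^{-j}h^0(X,\lfloor mD\rfloor+A)>0$$
for some Cartier divisor $A$. Otherwise $\nu(D):=-\infty$. We call $D$ \emph{abundant} if $\kappa_\iota(D)=\nu(D)$. We write $D\asymp D'$ if two divisors, possibly on different varieties, have the same $\kappa_\iota$ and the same $\nu$.

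\begin{lem}[{\cite[Remark 2.8]{HH20}}]\label{lem: dimensions}
We have $D\asymp D'$ in each of the following cases.
\begin{enumerate}
\item $D'\sim_\Rr\pi^*D$ for a surjective morphism $\pi$.
\item $D'\sim_\Rr\pi^*D+E$, where $\pi$ is birational and $E\geq0$ is $\pi$-exceptional.
\item $D$ and $D'$ are $\Rr$-linearly equivalent to effective divisors with the same support.
\end{enumerate}
\end{lem}

\begin{conj}[Abundance]\label{conj: abundance}
The divisor $K_X+B$ is abundant for every projective klt pair $(X,B)$.
\end{conj}

By a \emph{valuation} of $\Cc(X)$ we mean $v=c\ord_E$, where $c\in\Qq_{\geq0}$ and $E$ is a prime divisor over $X$. Its restriction to a subfield containing $\Cc$ is again of this form, by Abhyankar's inequality and \cite[Lemma 2.45]{KM98}. We write $v(D)$ for $c$ times the coefficient of $E$ in the pullback of $D$, and $A_{X,\Gamma}(v)$ for $c$ times the log discrepancy of $E$ with respect to a pair $(X,\Gamma)$.

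\subsection{Results on fibrations}

\begin{thm}[{\cite[Theorem 2.1, Sections 4 and 5]{AK00}, cf.\ \cite[Theorem 2.2]{ACSS21}}]\label{thm: toroidal}
Let $\Xi$ be a divisor on $X_0$, and let $k\supset\Cc$ be a subfield that is algebraically closed in $\Cc(X_0)$. There are a birational morphism $\mu\colon X\to X_0$ and an equidimensional toroidal contraction $f\colon(X,\Sigma)\to(Z,\Sigma_Z)$ such that $\Cc(Z)=k$, $Z$ is smooth, $X$ has quotient singularities, and $\Sigma$ contains $\mu^{-1}_*\Xi$ and all $\mu$-exceptional divisors. Moreover, there is a finite cover $Z'\to Z$ with $Z'$ smooth such that the normalization of $X\times_ZZ'$ has reduced fibers over $Z'$.
\end{thm}

Conjecture \ref{conj: abundance} enters only through the next theorem.

\begin{thm}[{\cite[Theorems 1.4 and 1.7, Lemma 2.13]{HH20}}]\label{thm: mmp}
Suppose that Conjecture \ref{conj: abundance} holds in dimension $d$. Let $X\to Z$ be an equidimensional contraction of relative dimension at most $d$, and let $(X,\Gamma)$ be an lc pair with $K_X+\Gamma$ pseudo-effective over $Z$. Then $(X,\Gamma)$ has a good minimal model $(X',\Gamma')$ over $Z$ such that $X\dashrightarrow X'$ extracts no divisor.
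\end{thm}

Thus $\Gamma'$ is the pushforward of $\Gamma$, and $K_{X'}+\Gamma'$ is semi-ample over $Z$. On a common resolution, the pullback of $K_X+\Gamma$ minus that of $K_{X'}+\Gamma'$ is effective and exceptional over $X'$.

\begin{thm}[{\cite[Theorem 3.3]{Amb05}, \cite[Theorem 1.1]{FG14}}]\label{thm: cbf}
Let $(X,\Gamma)$ be an lc pair with rational coefficients, and let $g\colon X\to Y$ be a contraction with $K_X+\Gamma\sim_\Qq g^*L_Y$. For a birational morphism $\sigma\colon Y'\to Y$, define the discriminant $\Gamma_{Y'}$ by
$$1-\mult_P\Gamma_{Y'}=\min\{A_{X,\Gamma}(v)\mid v|_{\Cc(Y)}=\ord_P\}$$
for all prime divisors $P$ on $Y'$. If $Y'$ dominates a suitable fixed model of $Y$, then
$$\sigma^*L_Y\sim_\Qq K_{Y'}+\Gamma_{Y'}+\phi^*M,$$
where $\phi\colon Y'\to T$ is a contraction onto a smooth variety and $M$ is a nef and big $\Qq$-divisor on $T$.
\end{thm}

A torsion-free sheaf $\Ee$ on a smooth variety is \emph{weakly positive} if, for every ample Cartier divisor $A$ and every integer $\alpha>0$, there is an integer $\beta>0$ such that global sections generate $(\Sym^{\alpha\beta}\Ee)^{\vee\vee}(\beta A)$ at the generic point. The determinant of such a sheaf is pseudo-effective \cite[Lemma 1.4]{Vie83}.

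\begin{thm}[Weak positivity]\label{thm: wp}
Let $f\colon X\to Z$ be a contraction with $Z$ smooth, and let $B\geq0$ be a $\Qq$-divisor such that $(X,B)$ is an lc pair over the generic point of $Z$. If $m$ is a positive integer and $mB$ is integral, then $f_*\Oo_X(m(K_{X/Z}+B))$ is weakly positive.
\end{thm}
\begin{proof}
For log smooth lc pairs this is \cite[Theorem 4.13]{Cam04} and \cite[Theorem 1.1]{Fuj17}. Apply that case on a log resolution $\mu$, with the horizontal part of $\mu^{-1}_*B+\Exc(\mu)$ as boundary. This gives a weakly positive subsheaf of full rank, which suffices.
\end{proof}

\subsection{Log canonical foliations}

From now on all foliations are algebraically integrable. Such a foliation $\Ff$ on $X$ is determined by its field $k$ of rational first integrals, which is algebraically closed in $\Cc(X)$: the sheaf $T_\Ff\subset T_X$ consists of the derivations that kill $k$. Let $Z$ be a variety with function field $k$. For a prime divisor $E$ over $X$, put $\epsilon(E):=1$ if $E$ is horizontal over $Z$, and $\epsilon(E):=0$ if $E$ is vertical. The vertical divisors are exactly the $\Ff$-invariant ones. We write $\Sigma^h$ and $\Sigma^v$ for the horizontal and vertical parts of a divisor $\Sigma$.

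Let $\rho$ be the rank of $\Ff$. Fix $0\neq\omega\in\Omega^\rho_{\Cc(X)/k}$ and a nonzero rational top form $\omega_Z$ on $Z$. On all birational models, we take $K_\Ff$, $K_Z$, and $K_X$ to be the divisors of $\omega$, $\omega_Z$, and $\omega\wedge\omega_Z$. For $v=c\ord_E$ put
$$\ell_\Ff(v):=c\,(\mult_EK_\Ff+\epsilon(E)),\qquad \ell_X(v):=c\,(\mult_EK_X+1),$$
computed on a model that contains $E$, and define $\ell_Z$ likewise. Thus $A_{X,\Gamma}(v)=\ell_X(v)-v(K_X+\Gamma)$. In this notation the usual definition reads as follows.

\begin{defn}
A triple $(X,\Ff,B)$ is \emph{lc} if $B\geq0$, the divisor $K_\Ff+B$ is $\Rr$-Cartier, and $v(K_\Ff+B)\leq\ell_\Ff(v)$ for all valuations $v$. In particular $B$ is horizontal, with coefficients at most $1$. If moreover $B$ is a $\Qq$-divisor and $\Ff$ is induced by a contraction $f\colon X\to Z$, we call $f\colon(X,B)\to Z$ a \emph{foliated lc fibration}.
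\end{defn}

The first formula below is in the spirit of Temkin's K\"ahler seminorm \cite{Tem16}. The second is the familiar relation between $K_\Ff$, $K_{X/Z}$, and the ramification divisor.

\begin{lem}\label{lem: ell}
For every valuation $v$ of $\Cc(X)$,
\begin{align}
\ell_\Ff(v)&=\max_u\,v\left(\frac{\omega}{\dlog u_1\wedge\dots\wedge\dlog u_\rho}\right),\label{eq: dlog}\\
\ell_\Ff(v)&=\ell_X(v)-\ell_Z(v|_k),\label{eq: relative}
\end{align}
where $u$ runs through the transcendence bases of $\Cc(X)/k$.
\end{lem}
\begin{proof}
We may assume that $v=\ord_E$ with $E$ on $X$, and that $X\to Z$ is a morphism which maps $E$ onto $Z$ or onto a divisor.

Let $t$ be a uniformizer of $\Oo_{X,E}$. The forms $\dlog u$ with $u\in\Cc(X)^*$ generate $\Omega^1_X(\log E)$ over this ring. As $T_\Ff$ is saturated, their restrictions to $T_\Ff$ generate $T_\Ff^\vee+\Oo_{X,E}\,dt/t$. This module contains $T_\Ff^\vee$ with colength $\epsilon(E)$. Taking top exterior powers gives \eqref{eq: dlog}.

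If $E$ is horizontal, \eqref{eq: relative} follows from generic smoothness. Otherwise, near a general point of $E$, the morphism is $(x_1,\dots,x_N)\mapsto(z_1,\dots,z_b)=(x_1^e,x_2,\dots,x_b)$ in analytic coordinates. All three terms vanish for the forms $dx_{b+1}\wedge\dots\wedge dx_N$ and $\dlog z_1\wedge dz_2\wedge\dots\wedge dz_b$. Multiplying either form by a function changes both sides by the same amount.
\end{proof}

\begin{lem}\label{lem: lc}
\begin{enumerate}
\item \textup{(Cf.\ \cite[Section 3]{ACSS21}.)} Let $f$ be as in Theorem \ref{thm: toroidal}. Then
$$K_\Ff=K_X+\Sigma^v-f^*(K_Z+\Sigma_Z),$$
and $(X,\Ff,B)$ is lc whenever $0\leq B\leq\Sigma^h$.
\item If $(X_i,\Ff_i,B_i)$ is lc for $i=1,2$, so is $(X_1\times X_2,\Ff_1\times\Ff_2,p_1^*B_1+p_2^*B_2)$.
\item Let $(X,B)\to Z$ be a foliated lc fibration with generic fiber $(V,\Delta)$, and let $k'/k$ be a finitely generated extension. Then there is a foliated lc fibration $(X',B')\to Z'$ with generic fiber $(V,\Delta)_{k'}$ and with $K_{\Ff'}+B'\asymp K_\Ff+B$. If $k'/k$ is finite, one can take the normalized base change.
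\end{enumerate}
\end{lem}
\begin{proof}
(1) The formula follows from \eqref{eq: relative}. It identifies $\Oo_X(K_\Ff+\Sigma^h)$ with the determinant of the locally free sheaf of relative logarithmic differentials. Near any point this determinant is generated by some $\dlog u_1\wedge\dots\wedge\dlog u_\rho$. Hence $v(K_\Ff+\Sigma^h)\leq\ell_\Ff(v)$ by \eqref{eq: dlog}. As $X$ is $\Qq$-factorial, the same holds for $B$.

(2) Use the form $\omega_1\wedge\omega_2$, and let $v_i$ be the restriction of $v$ to $\Cc(X_i)$. Concatenating transcendence bases in \eqref{eq: dlog} gives $\ell_{\Ff_1\times\Ff_2}(v)\geq\ell_{\Ff_1}(v_1)+\ell_{\Ff_2}(v_2)$, which proves the claim.

(3) For a purely transcendental extension, take $X\times\Pp^N\to Z\times\Pp^N$ and apply (2) with the foliation by points on $\Pp^N$. So we may assume that $k'/k$ is finite. Let $\pi\colon X'\to X$ and $Z'\to Z$ be the normalizations in $\Cc(X)\otimes_kk'$ and in $k'$, and let $B':=\pi^*B$. The Riemann--Hurwitz formula says that $\ell_{X'}(v)=\ell_X(v|_{\Cc(X)})$, and similarly for $Z'$. Hence $\ell_{\Ff'}(v)=\ell_\Ff(v|_{\Cc(X)})$ by \eqref{eq: relative}. Since $\pi$ is unramified along horizontal divisors, this gives $K_{\Ff'}=\pi^*K_\Ff$, and it then shows that $(X',\Ff',B')$ is lc.
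\end{proof}

\section{Abundance for leaves of log general type}\label{sec: general type}

This section proves Proposition \ref{prop: general type}. It does not depend on Conjecture \ref{conj: abundance}.

\subsection{Change of model and of base}

\begin{defn}
Let $k$ be a finitely generated extension of $\Cc$. A \emph{canonically polarized pair} over $k$ is a geometrically integral projective klt pair $(W,\Theta)$ over $k$, of positive dimension and with rational coefficients, such that $K_W+\Theta$ is ample. A \emph{model} of it is a foliated lc fibration $(X,B)\to Z$ with $\Cc(Z)=k$ whose generic fiber is klt and has $(W,\Theta)$ as its log canonical model.
\end{defn}

\begin{lem}\label{lem: models}
Every canonically polarized pair $(W,\Theta)$ has a model which is toroidal as in Theorem \ref{thm: toroidal}. The numbers $\kappa(K_\Ff+B)$ and $\nu(K_\Ff+B)$ are the same for all models, and they do not change under finitely generated extensions of $k$.
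\end{lem}
\begin{proof}
Extend $W\to\operatorname{Spec}k$ to a contraction, and apply Theorem \ref{thm: toroidal} to the closure of $\Supp\Theta$. Let $V$ be the new generic fiber, and let $K_V+\Theta_V$ be the pullback of $K_W+\Theta$. By Lemma \ref{lem: lc}(1), the closure $B$ of the positive part of $\Theta_V$ gives a model.

Now take two models $X$ and $X'$, and put $D:=K_\Ff+B$ and $D':=K_{\Ff'}+B'$. Given a Cartier divisor $A$ on $X$, choose a Cartier divisor $A_W$ on $W$ which is at least the pushforward of $A$ from the generic fiber. Choose a Cartier divisor $A'$ on $X'$ whose coefficient along each prime divisor $E$ is at least $\ord_E(A)$ if $E$ is vertical, and at least $\ord_E(A_W)$ if $E$ is horizontal. If $A=0$, take $A_W=0$ and $A'=0$.

Suppose that $\Div(s)+mD+A\geq0$ on $X$. Then $\Div(s)+m(K_W+\Theta)+A_W\geq0$ on $W$. For vertical $E$ on $X'$, log canonicity gives $\ord_E(D)\leq\mult_ED'$. For horizontal $E$, the definition of the log canonical model gives $\ord_E(K_W+\Theta)\leq\mult_ED'$. Hence $\Div(s)+mD'+A'\geq0$ on $X'$. Thus $\kappa(D)\leq\kappa(D')$ and $\nu(D)\leq\nu(D')$, and equality holds by symmetry. The last assertion now follows from Lemma \ref{lem: lc}(3).
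\end{proof}

\subsection{Cross-ratios}

\begin{prop}\label{prop: general type}
Let $f\colon(X,B)\to Z$ be a foliated lc fibration whose generic fiber $(V,\Delta)$ is klt of positive dimension, with $K_V+\Delta$ big. Then $D:=K_\Ff+B$ satisfies $\kappa(D)=\nu(D)\geq0$.
\end{prop}
\begin{proof}
We use induction on $\dim Z$, the case of a point being clear. By \cite[Theorem 1.2]{BCHM10}, applied over an open subset of $Z$, the pair $(V,\Delta)$ has a log canonical model $(W,\Theta)$ over $k=\Cc(Z)$. By Lemma \ref{lem: models} we may replace $f$ by a toroidal model, and then make the finite base change of Theorem \ref{thm: toroidal}. Now $Z$ is smooth, $f$ is equidimensional with reduced fibers, and $V$ has quotient singularities. The smooth locus $X^\circ$ of $f$ has complement of codimension at least two, so $D=K_{X/Z}+B$.

\medskip

\noindent\textbf{Step 1.} We construct a determinant divisor on a fiber power of $f$.

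Let $S$ be the closure in $X$ of the strict transform of $\Supp\Theta$. Choose $m$ such that $mD$ is Cartier and $m(K_W+\Theta)$ is very ample, with a nonzero section vanishing on $\Supp\Theta$. Theorem \ref{thm: wp}, applied to $B-\frac1mS$ and to $B$, shows that
$$\Ee':=f_*\Oo_X(mD-S)\ \subset\ \Ee:=f_*\Oo_X(mD)$$
are weakly positive. Let $r'\leq r$ be their ranks. Choose a $k$-basis $s_1,\dots,s_r\in\Cc(X)$ of the generic stalk of $\Ee$ such that $s_1,\dots,s_{r'}$ is a basis of the generic stalk of $\Ee'$. This embeds $W$ in $\Pp^{r-1}_k$, and the first $r'$ coordinates vanish on $\Supp\Theta$. Let $\lambda$ and $\lambda'$ be the divisors of the rational sections $s_1\wedge\dots\wedge s_r$ of $\det\Ee$ and $s_1\wedge\dots\wedge s_{r'}$ of $\det\Ee'$. Both are pseudo-effective.

Choose $e\geq1$ such that $W$ is cut out as a scheme by forms of degree $e$, and put $n:=r+h^0(W,\Oo_W(e))\geq2r$. Let $f_n\colon X_n\to Z$ be the normalized main component of the $n$-th fiber power of $f$, with projections $p_j\colon X_n\to X$. The maps $f_n$ and $p_j$ are equidimensional. So the fiber power of $X^\circ$ is an open subset of $X_n$ with complement of codimension at least two, and
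$$D_n:=\sum_jp_j^*D=K_{X_n/Z}+B_n,\qquad\text{where }B_n:=\sum_jp_j^*B.$$
Put $L:=\Cc(X_n)$. The vectors $\xi_j:=(p_j^*s_1,\dots,p_j^*s_r)\in L^r$ represent points $x_j\in W(L)$. These points are in general position in the following sense.
\begin{itemize}
\item[$(*)$] If $t_1,\dots,t_N\in k(W)$ are linearly independent over $k$ and $j_1,\dots,j_N$ are distinct, then $\det(p_{j_b}^*t_a)\neq0$.
\end{itemize}
Indeed, the $t_a$ remain independent over $\bar k$, so their evaluation matrix is invertible at some $N$-tuple of $\bar k$-points of $W$.

For a set $J$ of $r$ indices, let $[J]\in L^*$ be the determinant of $(\xi_j)_{j\in J}$. For a set $J$ of $r'$ indices, define $[J]'\in L^*$ in the same way from the first $r'$ coordinates. The Cartier divisors
\begin{equation}\label{eq: determinants}
\begin{aligned}
\Pi_J&:=\Div[J]+m\sum_{j\in J}p_j^*D-f_n^*\lambda,\\
\Pi'_J&:=\Div[J]'+m\sum_{j\in J}p_j^*D-f_n^*\lambda'
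\end{aligned}
\end{equation}
are effective. In fact, where $\Ee$ is locally free, $\Pi_J$ is the zero divisor of the determinant formed from a local basis of $\Ee$. This covers $X_n$ outside codimension two, and the same argument applies to $\Pi'_J$. Let $\Pi$ be the sum of all the divisors \eqref{eq: determinants}. By symmetry in the indices,
\begin{equation}\label{eq: Pi}
\Pi\sim aD_n-f_n^*\Lambda,\qquad\text{with }a>0\text{ and }\Lambda\text{ pseudo-effective}.
\end{equation}

Let $R$ be the ring of regular functions on $X_n\setminus\Supp\Pi$, and let $k_0\subset L$ be its fraction field. Since $X_n$ is normal, $R$ is integrally closed in $L$. Hence $k_0$ is algebraically closed in $L$.

\medskip

\noindent\textbf{Step 2.} We show that $(W,\Theta)_L\cong(W_0,\Theta_0)_L$ for a pair $(W_0,\Theta_0)$ over $k_0$.

Write $\det'$ for the determinant in the first $r'$ coordinates. Define linear forms $y_1,\dots,y_r$ and $z$ on $L^r$ by
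$$y_i(\xi):=\frac{\det(\xi,\xi_1,\dots,\widehat{\xi_i},\dots,\xi_r)}{\det(\xi_n,\xi_1,\dots,\widehat{\xi_i},\dots,\xi_r)},\qquad
z(\xi):=\frac{\det'(\xi,\xi_2,\dots,\xi_{r'})}{\det'(\xi_n,\xi_2,\dots,\xi_{r'})}.$$
The $y_i$ are homogeneous coordinates on $\Pp^{r-1}_L$. The form $z$ is nonzero and vanishes on $\Supp\Theta_L$. For $j>r$, consider the cross-ratios
$$y_i(\xi_j)/y_1(\xi_j)\qquad\text{and}\qquad z(\xi_j)/y_1(\xi_j).$$
In each of them, every index and each kind of determinant occurs equally often in the numerator and in the denominator. By \eqref{eq: determinants}, their divisors are supported on $\Pi$, so they belong to $R$.

In the coordinates $y_i$, the points $x_{r+1},\dots,x_n$ are therefore $k_0$-rational. By $(*)$ and the choice of $n$, a form of degree $e$ vanishes on $W_L$ if and only if it vanishes at these points. These are linear conditions over $k_0$, so $W_L=(W_0)_L$ for some $W_0\subset\Pp^{r-1}_{k_0}$.

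The vectors $\xi_j/y_1(\xi_j)$ with $j>r$ span $L^r$. Their $y$-coordinates and their values under $z$ lie in $k_0$, so $z$ is a $k_0$-linear combination of the $y_i$. As $k_0$ is algebraically closed in $L$, the prime components of $W_0\cap\{z=0\}$ remain prime over $L$. Every component of $\Theta_L$ is one of them. Hence $\Theta_L$ descends to a divisor $\Theta_0$ on $W_0$. The pair $(W_0,\Theta_0)$ is canonically polarized, because it becomes so over $L$.

\medskip

\noindent\textbf{Step 3.} We conclude by induction when $k\not\subset k_0$.

Spread out the isomorphism of Step 2. We obtain affine varieties $Z^\circ$, $T$, $U$ with function fields $k$, $k_0$, $L$, dominant morphisms $Z^\circ\leftarrow U\to T$, and families of pairs over $Z^\circ$ and $T$ whose pullbacks to $U$ are isomorphic. After shrinking, all their fibers are canonically polarized pairs.

Choose $u\in\Oo(Z^\circ)\setminus k_0$. It is transcendental over $k_0$, so the induced map $U\to T\times\mathbb A^1$ is dominant. For general $c\in\Cc$, some component $U_1$ of $\{u=c\}\subset U$ therefore dominates $T$. Let $Z_1\subsetneq Z^\circ$ be the closure of the image of $U_1$, and let $(W_1,\Theta_1)$ be the fiber over the generic point of $Z_1$. Then
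$$(W,\Theta)_L\cong(W_0,\Theta_0)_L\qquad\text{and}\qquad(W_0,\Theta_0)_{\Cc(U_1)}\cong(W_1,\Theta_1)_{\Cc(U_1)}.$$
By Lemma \ref{lem: models}, $\kappa(D)$ and $\nu(D)$ can be computed on a model of $(W_1,\Theta_1)$. Since $\dim Z_1<\dim Z$, the induction hypothesis applies.

\medskip

\noindent\textbf{Step 4.} We show that $D$ is big when $k\subset k_0$.

Choose $u\in k$ whose polar divisor $H$ on $Z$ is ample, and write $u=u_1/u_2$ with $u_1,u_2\in R$. As $f_n$ is equidimensional, the polar divisor of $u$ on $X_n$ is $f_n^*H$. Hence $\Div(u_2)+c\Pi\geq f_n^*H$ for $c\gg0$. Since $H+c\Lambda$ is big, \eqref{eq: Pi} gives
$$D_n\sim_\Qq G+f_n^*A_0,$$
where $G\geq0$ and $A_0$ is an ample $\Qq$-divisor on $Z$.

The generic fiber $(V,\Delta)^n$ of $(X_n,B_n)$ is klt, and it stays klt after adding $\delta G$ for a small rational $\delta>0$. We have
$$K_{X_n/Z}+B_n+\delta G\sim_\Qq(1+\delta)D_n-\delta f_n^*A_0.$$
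By Theorem \ref{thm: wp}, the sheaf $f_{n*}\Oo_{X_n}(bmD_n)\otimes\Oo_Z(-A)$ is weakly positive for some integer $b>0$ and some ample Cartier divisor $A$. Take $\alpha=2$ in the definition of weak positivity and multiply sections. Since $f_n$ is equidimensional, we obtain $\beta>0$ such that the $k$-span of
$$H^0(X_n,\,2\beta bmD_n-\beta f_n^*A)$$
contains the section $\prod_jp_j^*s_1^{2\beta b}$ on $V^n$. That section is not identically zero on the diagonal, so the same is true of some global section. Restricting the latter along the diagonal $X^\circ\to X_n$ gives
$$H^0(X,\,2\beta bmnD-\beta f^*A)\neq0.$$
On the other hand $D+cf^*A$ is big for $c\gg0$, because $D$ is big over $Z$. A positive combination of these two divisors equals $D$, so $D$ is big.
\end{proof}

\section{Abundance for arbitrary leaves}\label{sec: abundance}

This section reduces Theorem \ref{thm: main} to Proposition \ref{prop: general type}.

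\subsection{The universal hyperplane}

The next lemma is our substitute for Bertini's theorem.

\begin{lem}\label{lem: semi-ample}
Let $(Y,C)\to Z$ be a foliated lc fibration with foliation $\Gg$ and klt generic fiber, possibly of dimension zero. Let $H$ be a semi-ample $\Qq$-divisor on $Y$ such that $D:=K_\Gg+C+H$ is big over $Z$. Then $\kappa(D)=\nu(D)\geq0$.
\end{lem}
\begin{proof}
Write $qH\sim\psi^*\Oo(1)$ for a morphism $\psi\colon Y\to\Pp^N$, with $q\geq3$ and $N\geq1$. Let $\Pp$ be the dual projective space, let $Q\subset\Pp$ be a smooth hypersurface of degree $2N+2$, and let
$$\Hh:=\{(y,\Lambda)\in Y\times\Pp\mid\psi(y)\in\Lambda\}.$$
The contraction $Y\times\Pp\to Z$ induces the foliation $\Ff=\Gg\times T_\Pp$. It is lc with each of the boundaries
$$p_1^*C,\qquad p_1^*C+p_2^*Q,\qquad p_1^*C+\Hh.$$
For the first two this is Lemma \ref{lem: lc}(2). The same lemma covers the third, because Zariski locally over $Y$ a linear change of coordinates on $\Pp$ carries $\Hh$ to a constant hyperplane, and preserves $\Ff$ and $p_1^*C$.

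The divisor $B:=p_1^*C+\frac12p_2^*Q+\frac1q\Hh$ is a convex combination of the three boundaries, with positive weight on the first. So $(Y\times\Pp,B)\to Z$ is a foliated lc fibration with klt generic fiber. Moreover
$$K_\Ff+B\sim_\Qq p_1^*D+\tfrac1q\,p_2^*\Oo_\Pp(1)$$
is big over $Z$. Proposition \ref{prop: general type} and the K\"unneth formula give $\kappa(D)\geq0$ and
$$\kappa(D)+N=\kappa(K_\Ff+B)=\nu(K_\Ff+B)\geq\nu(D)+N.$$
Since always $\kappa(D)\leq\nu(D)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{prop}\label{prop: rational}
Suppose that Conjecture \ref{conj: abundance} holds in dimension $d$. Let $f\colon(X,\Sigma)\to(Z,\Sigma_Z)$ be as in Theorem \ref{thm: toroidal}, of relative dimension at most $d$. Let $0\leq B\leq\Sigma^h$ be a $\Qq$-divisor such that $D:=K_\Ff+B$ is pseudo-effective over $Z$. Then $\kappa(D)=\nu(D)\geq0$.
\end{prop}
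\begin{proof}
\noindent\textbf{Step 1.} We pass to the relative ample model.

Put $\Gamma:=B+\Sigma^v$. The pair $(X,\Gamma)$ is lc, and $D=K_X+\Gamma-f^*(K_Z+\Sigma_Z)$ by Lemma \ref{lem: lc}(1). Let $(X',\Gamma')$ be the good minimal model given by Theorem \ref{thm: mmp}. There is a contraction $g\colon X'\to Y$ over $Z$ with $K_{X'}+\Gamma'\sim_\Qq g^*L_Y$, where $L_Y$ is ample over $Z$. Let $D_Y$ be $L_Y$ minus the pullback of $K_Z+\Sigma_Z$. Then $D\asymp D_Y$ by Lemma \ref{lem: dimensions}.

Apply Theorem \ref{thm: cbf} to $g$, obtaining $\sigma\colon Y'\to Y$, $\Gamma_{Y'}$, $\phi\colon Y'\to T$, and $M$. After replacing $Y'$ by a higher model, there is a contraction $(Y',\Sigma')\to(Z',\Sigma_{Z'})$ as in Theorem \ref{thm: toroidal}, with $\Cc(Z')=k:=\Cc(Z)$ and $\Supp\Gamma_{Y'}\subset\Sigma'$. Let $\Gg$ be its foliation and $h\colon Y'\to Z$ the natural morphism. Then
$$\sigma^*D_Y\sim_\Qq K_\Gg+C+\phi^*M,\qquad\text{where }C:=K_{Y'}+\Gamma_{Y'}-h^*(K_Z+\Sigma_Z)-K_\Gg.$$
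Write $C=C^+-C^-$ as the difference of its positive and negative parts.

\medskip

\noindent\textbf{Step 2.} We check that $C^+\leq(\Sigma')^h$ and that $C^-$ is $\sigma$-exceptional.

For a valuation $v$ of $\Cc(X)$, put $\gamma(v):=A_{X',\Gamma'}(v)-A_{Z,\Sigma_Z}(v|_k)$. Passing to a minimal model does not decrease log discrepancies. So \eqref{eq: relative} and Lemma \ref{lem: lc}(1) give
$$\gamma(v)\geq A_{X,\Gamma}(v)-A_{Z,\Sigma_Z}(v|_k)=\ell_\Ff(v)-v(D)\geq0.$$
If $E$ is a prime divisor on $X'$, the first inequality is an equality for $\ord_E$, and $\gamma(\ord_E)=\epsilon(E)-\mult_EB\leq\epsilon(E)$.

Let $P$ be a prime divisor on $Y'$. By \eqref{eq: relative} for $\Gg$,
\begin{align*}
\epsilon(P)-\mult_PC&=1-\mult_P\Gamma_{Y'}-A_{Z,\Sigma_Z}(\ord_P|_k)\\
&=\min\{\gamma(v)\mid v|_{\Cc(Y)}=\ord_P\}.
\end{align*}
Hence $\mult_PC\leq\epsilon(P)$, and $C$ has the same horizontal part as $\Gamma_{Y'}$. This proves $C^+\leq(\Sigma')^h$. If $P$ is not $\sigma$-exceptional, some prime divisor $E$ on $X'$ dominates $\sigma(P)$, say with multiplicity $e\geq1$. Taking $v=\frac1e\ord_E$ shows that the minimum is at most $\epsilon(E)=\epsilon(P)$. Thus $\mult_PC\geq0$.

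\medskip

\noindent\textbf{Step 3.} We conclude by a perturbation.

Write $M\sim_\Qq A+F$ with $A$ ample and $F\geq0$, and put $G:=C^++\phi^*F\geq0$. For rational $t\in[0,1]$, let
$$D_t:=K_\Gg+(1-t)C^++\phi^*(M-tF)=D_0-tG.$$
By Step 2, the divisor $D_0\sim_\Qq\sigma^*D_Y+C^-$ satisfies $D_0\asymp D$, and it is big on the generic fiber. Fix $0<t\ll1$ such that $D_t$ and $D_{2t}$ are also big on the generic fiber.

By Lemma \ref{lem: lc}(1), $(Y',(1-t)C^+)\to Z'$ is a foliated lc fibration, and its generic fiber is klt. The divisor $M-tF\sim_\Qq(1-t)M+tA$ is ample. The same holds with $2t$ in place of $t$. Lemma \ref{lem: semi-ample} now shows that $\kappa(D_t)=\nu(D_t)\geq0$, and that $D_{2t}\sim_\Qq G'$ for some $G'\geq0$. Then
$$D_t\sim_\Qq G'+tG\qquad\text{and}\qquad D_0\sim_\Qq G'+2tG.$$
These effective divisors have the same support, so $D\asymp D_0\asymp D_t$.
\end{proof}

\begin{thm}\label{thm: log}
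Suppose that Conjecture \ref{conj: abundance} holds in dimension $d$. Let $(X,\Ff,B)$ be a projective lc triple, where $B$ is an $\Rr$-divisor and $\Ff$ is algebraically integrable of rank at most $d$. Then $K_\Ff+B$ is abundant.
\end{thm}
\begin{proof}
We may assume that $D:=K_\Ff+B$ is pseudo-effective, since otherwise both dimensions are $-\infty$. Apply Theorem \ref{thm: toroidal} to $\Supp B$ and the field of first integrals. As the new boundary, take the strict transform of $B$ plus all horizontal exceptional divisors. By log canonicity, this adds an effective exceptional divisor to the pullback of $D$. So we may assume that $\Ff$ is induced by $f\colon(X,\Sigma)\to(Z,\Sigma_Z)$ as in that theorem, and that $0\leq B\leq\Sigma^h$. If $B$ is rational, Proposition \ref{prop: rational} finishes the proof.

In general, let $V$ be the generic fiber of $f$. Theorem \ref{thm: mmp}, applied to $(X,B+\Sigma^v)$, yields rational functions $u_i$ and real numbers $a_i$ with
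$$K_V+B|_V+\sum_ia_i\Div(u_i)\geq0.$$
Together with $0\leq B\leq\Sigma^h$, this is a finite system of rational linear inequalities in the $a_i$ and the coefficients of $B$. Therefore $B=\sum_{j=1}^lt_jB_j$, where $t_j>0$, $\sum t_j=1$, and each $B_j$ is a $\Qq$-divisor to which Proposition \ref{prop: rational} applies. In particular $K_\Ff+B_j\sim_\Qq G_j\geq0$. The proposition also applies to $\bar B:=\frac1l\sum B_j$. Since $\sum t_jG_j$ and $\frac1l\sum G_j$ have the same support, $D\asymp K_\Ff+\bar B$. Hence $D$ is abundant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Take $B=0$ in Theorem \ref{thm: log}.
\end{proof}

\end{document}
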